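\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\calP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\ii}{\mathrm i}

\title{On the fluctuations of allele frequencies for $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the second-order behavior of the allelic partition of a $\Lambda$-coalescent that is regularly varying with index $\alpha\in(1,2)$. We prove a limit theorem for the ranked allele frequencies of the whole population. From it we derive a functional limit theorem for the number of alleles and the allele frequency spectrum of a sample. The limit has three independent parts: a Gaussian part due to sampling, a Gaussian part due to the mutations, and an $\alpha$-stable part due to the genealogy. The Gaussian parts dominate if $\alpha>\sqrt2$ and the stable part dominates if $\alpha<\sqrt2$. This solves an open problem of Berestycki, Berestycki and Limic (2014). We condition on the frequencies, as Wang (2026) did for the Ewens--Pitman model, and replace the Poisson representation available for that model by a martingale approximation.
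\end{abstract}

\noindent\emph{Keywords:} allelic partition; functional limit theorem; infinite urn model; $\Lambda$-coalescent; stable law.

\section{Introduction and main results}

Consider a population whose genealogy is a $\Lambda$-coalescent (Pitman, 1999; Sagitov, 1999). Mutations fall on every lineage at rate $\theta>0$, and each creates a new allele. Grouping the individuals by allele gives an exchangeable random partition of $\N$, called the allelic partition. For Kingman's coalescent it obeys the Ewens sampling formula. With multiple mergers its law is in general known only through a recursion (M\"ohle, 2006; Dong, Gnedin and Pitman, 2007), and it is never of Gibbs type (Albuquerque, Mac\^edo and Ospina, 2026).

Throughout, $\Lambda$ is a finite measure on $(0,1]$, $\nu(\d p):=p^{-2}\Lambda(\d p)$, and
\begin{equation}\label{eq:RV}
x\mapsto\nu((x,1])\ \text{ is regularly varying at $0$ with index }-\alpha,\qquad \alpha\in(1,2).
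\end{equation}
We set $\beta:=2-\alpha$. Let $P_1\ge P_2\ge\cdots$ be the allele frequencies in the population, and put
\[
\calP:=\sigma((P_i)_{i\in\N}),\qquad N(x):=\#\{i:P_i>x\}.
\]
Among the first $n$ individuals, let $K_n$ be the number of alleles and $C_{n,j}$ the number of alleles carried by exactly $j$ of them. We also write $C_{n,0}:=K_n$.

Berestycki, Berestycki and Limic (2014) proved that $K_n/n^\beta$, $C_{n,j}/n^\beta$ and $i^{1/\beta}P_i$ converge almost surely to constants when $\Lambda$ has a density asymptotic to $Ap^{1-\alpha}$ at $0$. This extended a result of Berestycki, Berestycki and Schweinsberg (2007). At the end of their introduction they pose an open problem: does the central limit theorem for $C_{n,j}$ in urn schemes with fixed frequencies (Karlin, 1967; Gnedin, Hansen and Pitman, 2007) extend to these random frequencies? They identify the obstacle as the interplay between the fluctuations of the tree and those of the mutations.

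The second-order results in the literature concern the tree itself and the infinite sites model, where the mutation counts are Poisson given the branch lengths. For the Beta$(2-\alpha,\alpha)$-coalescent, Kersting (2012) obtained the fluctuations of the total length and of the number of segregating sites, following Delmas, Dhersin and Siri-J\'egousse (2008). The threshold $\sqrt2$ already appears in these works. For the same family, Dahmer, Kersting and Wakolbinger (2014) treated the external length, and Birkner, Dahmer, Diehl and Kersting (2024) the lengths of all fixed orders. Limic and Talarczyk (2015) found the fluctuations of the number of blocks at small times. We know of no second-order result in the literature for the frequencies $P_i$, even for Beta-coalescents.

Our starting point is the work of Wang (2026) on the Ewens--Pitman model, extended to the counts $C_{n,j}$ by Garza and Wang (2026). There the fluctuation is split at the conditional expectation given $\calP$. One part is covered by the theory of urn schemes, and the other is an integral of the fluctuations of $N$. To set up this decomposition here, define
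\[
\psi(q):=\int(e^{-qp}-1+qp)\,\nu(\d p),\qquad F(q):=\int_0^q\frac{\theta v}{\psi(v)+\theta v}\,\d v=\int_0^\infty(1-e^{-qy})\,\rho(\d y).
\]
The last identity defines a measure $\rho$ (see Lemma \ref{lem:rho}), and we write $\bar\rho(x):=\rho((x,\infty))$. Put $f_0(v):=1-e^{-v}$, $f_j(v):=e^{-v}v^j/j!$ for $j\ge1$, and $F_j(q):=\int f_j(qy)\rho(\d y)$. Thus $F_0=F$, and $F_j(q)=(-1)^{j-1}q^jF^{(j)}(q)/j!$ for $j\ge1$. The normalizations are given by
\[
a_n:=F(n),\qquad \psi(1/c_n)=\psi(n)/n,\qquad d_n:=a_n^{1/2}+a_nc_n .
\]
The two terms of $d_n$ are regularly varying with indices $\beta/2$ and $1-\alpha+1/\alpha$. Hence
\[
w:=\lim_{n\to\infty}a_n^{1/2}/d_n
\]
equals $1$ if $\alpha>\sqrt2$ and $0$ if $\alpha<\sqrt2$. If $\alpha=\sqrt2$ we assume that this limit exists. It does, and lies in $(0,1)$, under the density assumption of Berestycki, Berestycki and Limic. The two parts of the decomposition are
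\[
W_{n,j}(t):=\frac{C_{\lfloor nt\rfloor,j}-\E(C_{\lfloor nt\rfloor,j}\mid\calP)}{a_n^{1/2}},\qquad
Y_{n,j}(t):=\frac{\E(C_{\lfloor nt\rfloor,j}\mid\calP)-F_j(nt)}{d_n},\qquad t\in[0,1].
\]

We next describe the limits. For $s\ge0$, define a measure $\Pi_s$ on $(0,\infty)$ by
\[
\int_0^\infty(1-e^{-zx})\,\Pi_s(\d x)=u_s(z)^\beta,\qquad u_s(z):=\big(z^{1-\alpha}+(\alpha-1)s\big)^{-1/(\alpha-1)}
\]
(see Lemma \ref{lem:hydro}). In particular $\Pi_0(\d x)=\beta x^{-1-\beta}\d x/\Gamma(1-\beta)$. Let $\mathbb G$ be a Gaussian random measure with control measure $\Pi_0$. Let $L$ be the spectrally positive stable process with $\E e^{-qL_s}=e^{sq^\alpha}$. For functions with $|g(x)|\le C(1\wedge x)$, write $\Pi_s(g):=\int g\,\d\Pi_s$ and set
\[
Z^{(2)}(g):=\int g\,\d\mathbb G,\qquad Z^{(3)}(g):=-\beta\int_0^\infty\Pi_s(g)\,\d L_s,\qquad Z(g):=wZ^{(2)}(g)+(1-w)Z^{(3)}(g).
\]
The term $Z^{(3)}$ is needed only for $\alpha\le\sqrt2$. It is then well defined, since $|\Pi_s(g)|\le Cu_s(1)^\beta$ belongs to $L^\alpha(\d s)$. Finally, for a standard Poisson process $\mathcal N$ put $\eta_0(v):=\ind_{\{\mathcal N(v)\ge1\}}$ and $\eta_j(v):=\ind_{\{\mathcal N(v)=j\}}$ for $j\ge1$. Let $(Z^{(1)}_j(t))$ be a centered Gaussian family with
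\[
\mathrm{Cov}\big(Z^{(1)}_i(s),Z^{(1)}_j(t)\big)=\int_0^\infty\mathrm{Cov}\big(\eta_i(sx),\eta_j(tx)\big)\,\Pi_0(\d x).
\]
We take $Z^{(1)}$, $\mathbb G$ and $L$ independent, and write $\Rightarrow$ for convergence in distribution.

Our first result concerns the population.

\begin{theorem}\label{thm:1}
As $n\to\infty$, in the sense of finite-dimensional distributions,
\[
\left(\frac{N(x/n)-\bar\rho(x/n)}{d_n}\right)_{x>0}\Rightarrow\big(Z(\ind_{(x,\infty)})\big)_{x>0}.
\]
If $n_i$ is defined by $\bar\rho(1/n_i)=i$, then $(\beta i/d_{n_i})(n_iP_i-1)\Rightarrow Z(\ind_{(1,\infty)})$ as $i\to\infty$.
\end{theorem}

The second concerns the sample.

\begin{theorem}\label{thm:2}
For every $r\ge0$, as $n\to\infty$,
\[
\big(W_{n,j}(t),\,Y_{n,j}(t)\big)_{t\in[0,1],\,0\le j\le r}\Rightarrow\big(Z^{(1)}_j(t),\,Z(f_j(t\,\cdot))\big)_{t\in[0,1],\,0\le j\le r}
\]
in $D[0,1]^{2r+2}$, and the limit has continuous paths. The convergence of $(W_{n,j})_j$ also holds conditionally on $\calP$, almost surely. In particular, jointly in $t$ and $j$,
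\[
\frac{C_{\lfloor nt\rfloor,j}-F_j(nt)}{d_n}\Rightarrow w\Big(Z^{(1)}_j(t)+Z^{(2)}(f_j(t\,\cdot))\Big)+(1-w)Z^{(3)}(f_j(t\,\cdot)).
\]
\end{theorem}

A few words on the proof. In the Ewens--Pitman model $N$ is a randomly rescaled Poisson process, up to a change of measure. No such description is available here, and most of our work goes into finding a substitute. We reveal the alleles in order of increasing age, and construct an explicit predictor $V$ of the number of alleles with frequency above $x$ that are still to come. Up to small errors, a mutation leaves $V$ unchanged, while a merger of a small fraction $p$ of the lineages lowers it by $\beta pV$. This writes $N(x)-\bar\rho(x)$ as the sum of two martingales without common jumps and a remainder that is smaller by a power of $x$. The two martingales give $Z^{(2)}$ and $Z^{(3)}$.

\begin{remark}
The open problem thus has the following answer. Karlin's theorem holds for all $\alpha\in(1,2)$ with the random centering $\E(C_{n,j}\mid\calP)$. With deterministic centering and $\alpha>\sqrt2$, the limit is still Gaussian, but its covariance is $\int\E(\eta_i(sx)\eta_j(tx))\Pi_0(\d x)$. So the variables $(C_{n,j}-F_j(n))/F_j(n)^{1/2}$, $j\ge1$, are asymptotically independent and standard normal, and the limit for $K_{\lfloor nt\rfloor}$ is a Brownian motion at time $t^\beta$. For $\alpha<\sqrt2$ the limit is $\alpha$-stable and totally skewed to the left. For $\alpha=\sqrt2$ and $w\in(0,1)$ all three parts are present.
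\end{remark}

\begin{remark}
For the Beta$(2-\alpha,\alpha)$-coalescent, $\psi(q)=q^\alpha/\lambda+O(q)$ with $\lambda=\alpha(\alpha-1)\Gamma(\alpha)$. Hence $F(n)=\theta\lambda n^\beta/\beta+o(d_n)$ and $c_n\sim n^{1/\alpha-1}$. For $\alpha<\sqrt2$, Theorem \ref{thm:2} gives
\[
\frac{K_n-\theta\lambda n^\beta/\beta}{n^{1-\alpha+1/\alpha}}\Rightarrow-\frac{\theta\lambda}{(1+\alpha-\alpha^2)^{1/\alpha}}\,L_1 .
\]
This agrees with the limit found by Kersting (2012) for the number of segregating sites.
\end{remark}

\begin{remark}
Several ingredients have precedents. A decomposition into sampling and environment was used for the Bernoulli sieve by Gnedin, Iksanov and Marynych (2010). Martingales built from $\psi$ and the number of blocks go back to Berestycki, Berestycki and Limic (2010, 2014). They were used for fluctuations by Limic and Talarczyk (2015), and Kersting and Wakolbinger (2020) proposed this route for the total length under \eqref{eq:RV} alone. Stable integrals with kernels such as $u_s^\beta$ occur in Kersting, Schweinsberg and Wakolbinger (2014). Our predictor depends on all the block frequencies, and its analysis uses the duality with the $\Lambda$-Wright--Fisher process (Bertoin and Le Gall, 2003). We do not treat the boundary cases $\alpha=1$ and $\alpha=2$.
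\end{remark}

Section \ref{sec:prelim} collects facts about $\rho$ and the coalescent with freeze. Section \ref{sec:proof} proves a stronger form of Theorem \ref{thm:1} and then deduces Theorem \ref{thm:2}.

\section{Preliminary results on the coalescent with freeze}\label{sec:prelim}

From now on $n\ge1$ is real unless it is a sample size. The number $\epsilon>0$ is arbitrarily small, and $C$ depends only on $\Lambda$, $\theta$, $\epsilon$ and other fixed parameters. Both may change from line to line. We write $f\asymp g$ if $f\le Cg$ and $g\le Cf$. Karamata's theorems and Potter's bounds (Bingham, Goldie and Teugels, 1987) are used freely. The functions $\psi$ and $F$ are regularly varying at infinity with indices $\alpha$ and $\beta$, and
\begin{equation}\label{eq:psi}
\psi(q)\asymp\int(qp\wedge q^2p^2)\,\nu(\d p)\le Cq^2,\qquad q\ge0 .
\end{equation}
For a differentiable function $g$, put $R_g(y,v):=g(y+v)-g(y)-vg'(y)$.

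\begin{lemma}\label{lem:rho}
The measure $\rho$ exists, and $\rho(\d y)=y^{-1}\omega(y)\d y$ for a positive continuous probability density $\omega$ on $(0,\infty)$. As $y\downarrow0$,
\begin{equation}\label{eq:omega}
\omega(y)\sim\beta\bar\rho(y)\sim\beta F(1/y)/\Gamma(1-\beta).
\end{equation}
Moreover, for every compactly supported $g\in C^2[0,\infty)$,
\begin{equation}\label{eq:green}
\int\mathcal Ag\,\d\rho=-\theta g'(0),\qquad\text{where}\quad\mathcal Ag(y):=-\theta yg'(y)+y\int R_g(y,p)\,\nu(\d p).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(q)+\theta q$ is the Laplace exponent of a spectrally negative L\'evy process with unbounded variation and mean $\theta$. Let $\Omega$ be $\theta$ times its scale function. We use the following standard facts (Kuznetsov, Kyprianou and Rivero, 2012). The function $\Omega$ increases strictly from $\Omega(0)=0$ to $\Omega(\infty)=1$ and is $C^1$ on $(0,\infty)$. The ratio $\Omega'/\Omega$ is nonincreasing, being the tail of the height under the excursion measure. Finally, $\int e^{-qy}\Omega(\d y)=\theta q/(\psi(q)+\theta q)=F'(q)$.

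Set $\omega:=\Omega'$. Integrating the last identity in $q$ identifies $\rho$. By Karamata's Tauberian theorem, $\Omega(y)\sim F'(1/y)/\Gamma(\alpha)$ as $y\downarrow0$. Hence $\int_y^{\lambda y}\omega/\Omega\to(\alpha-1)\log\lambda$ for every $\lambda>0$, and monotonicity gives $y\omega(y)/\Omega(y)\to\alpha-1$. This yields \eqref{eq:omega}.

For $g(y)=e^{-zy}$ with $z\ge0$ we have $\mathcal Ag(y)=(\psi(z)+\theta z)ye^{-zy}$, so the identity in \eqref{eq:green} holds. A compactly supported $g\in C^2[0,\infty)$ is a $C^2$ function of $e^{-y}\in[0,1]$. It is therefore a uniform limit of polynomials in $e^{-y}$, together with its first two derivatives. Since $|\mathcal Ag(y)|\le Cy(\|g'\|_\infty+\|g''\|_\infty)$ and $\int y\rho(\d y)=1$, the identity passes to the limit.
\end{proof}

By \eqref{eq:omega}, for $0<v\le u\le2$,
\begin{equation}\label{eq:mono}
\omega(u)\le C\omega(v),\qquad v\omega(v)\le Cu\omega(u),\qquad\Omega(u)\le Cu\omega(u).
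\end{equation}
Treating the cases $p\le u/2$ and $p>u/2$ separately, we deduce
\begin{equation}\label{eq:window}
\int_{(u-p)_+}^{u/(1-p)}\omega(y)\,\d y\le Cp\,\omega(u),\qquad 0<u\le1,\ 0<p\le1/4.
\end{equation}

The allelic partition is the final state of the \emph{coalescent with freeze} (Dong, Gnedin and Pitman, 2007). At time $0$ all singletons of $\N$ are active blocks. At each atom $(t,p)$ of a Poisson measure with intensity $\d t\,\nu(\d p)$, every active block is marked independently with probability $p$, and the marked blocks merge. In addition, every active block freezes at rate $\theta$, and it then becomes an allele. Let $S_t$ be the compensated sum of the values $p$ up to time $t$, so that $\E e^{-qS_t}=e^{t\psi(q)}$. Let $b_t$ be the number of active blocks, and let $\mu_t=(m_1(t),\dots,m_{b_t}(t))$ be their ranked frequencies. Set $t_n:=n/\psi(n)$.

\begin{lemma}\label{lem:blocks}
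(i) Let $\varphi:\N\to[0,\infty)$ be nonincreasing, and put $\varphi(0):=0$. For the process started from $b$ active blocks,
\[
\E\int_0^\infty\psi(b_t)\varphi(b_t)\,\d t\le C\sum_{i\le b}\varphi(i).
\]
(ii) For the process on $\N$, we have $\P(b_t>q)\le Cq/(t\psi(q))$ for all $t>0$ and $q\ge1$. In particular $\E\log(1+b_t)\le C\log(2/t)$ for $t\le1$.
\end{lemma}

\begin{proof}
In state $b$, the number of active blocks decreases at mean rate
\[
\gamma(b):=\theta b+\int\big(bp-1+(1-p)^b\big)\,\nu(\d p).
\]
We have
\begin{equation}\label{eq:binom}
0\le e^{-bp}-(1-p)^b\le bp^2e^{-bp},
\end{equation}
so $\gamma(b)=\psi(b)+O(b)$ and $\gamma\asymp\psi$ on $\N$. A jump from $b$ to $b-l$ lowers $\sum_{i\le b}\varphi(i)$ by at least $l\varphi(b)$. Dynkin's formula now gives (i). For (ii), take $\varphi(i)=1/\psi(i\vee q)$. The expected time spent above $q$ is then at most $Cq/\psi(q)$, uniformly in the initial state. Apply Markov's inequality and let the initial state tend to infinity.
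\end{proof}

Thus, from any positive time on, $\mu_t$ is a Markov chain on finite configurations of total mass at most one. By (i) with $\varphi=1/\psi$, it reaches the empty configuration in finite expected time. The mass frozen by time $t$ has mean $1-e^{-\theta t}$, which tends to $0$ with $t$. Therefore $\sum_iP_i=1$.

The next lemma is a version, with freezing, of the small-time limit of Bertoin and Le Gall (2006).

\begin{lemma}\label{lem:hydro}
For $s,z>0$, we have $n^{-1}\sum_i(1-e^{-znm_i(st_n)})\to u_s(z)$ in $L^1$. The measures $\Pi_s$ exist and have no atoms.
\end{lemma}

\begin{proof}
Let $l=\lfloor nz\rfloor$, and let $b^l_t$ be the number of active blocks that meet $\{1,\dots,l\}$. Then $b^l_t-l+\int_0^t\gamma(b^l_r)\d r$ is a martingale. Its variance is at most $Cl^2t$, because a merger with parameter $p$ causes a jump with second moment at most $l^2p^2$. Moreover $t_n\to0$, and $t_n\gamma(b)/n=(b/n)^\alpha+o(1)$ uniformly in $b\le nz$. Since $\partial_su_s=-u_s^\alpha$ and $u_0(z)=z$, Gronwall's lemma gives $b^l_{st_n}/n\to u_s(z)$ in $L^1$. By Kingman's paintbox representation, $\E(b^l_t\mid\mu_t)=\sum_i(1-(1-m_i(t))^l)$. By \eqref{eq:binom}, this differs from $\sum_i(1-e^{-znm_i(t)})$ by at most $2$. The first claim follows.

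Taking expectations shows that $u_s$ is a pointwise limit of Bernstein functions. So $u_s$ and $u_s^\beta$ are Bernstein functions. For $s>0$ they are bounded and vanish at $0$, so $\Pi_s$ exists. Finally, $z^\beta-u_s(z)^\beta=\beta\int_0^su_r(z)\d r$ is also a Bernstein function, whence $\Pi_s\le\Pi_0$.
\end{proof}

\section{A limit theorem for the random frequencies}\label{sec:proof}

Put $\zeta_n(x):=(N(x/n)-\bar\rho(x/n))/d_n$. The following strengthening of Theorem \ref{thm:1} is what we need in order to integrate in $x$.

\begin{theorem}\label{thm:3}
(i) For $0<x\le1/4$, we have $\E|N(x)-\bar\rho(x)|\le Cd_{1/x}$.

(ii) Let $\xi$ be a finite signed measure with compact support in $(0,\infty)$, and let $g(v):=\xi((0,v))$. Then $\int\zeta_n\,\d\xi\Rightarrow Z(g)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}, assuming Theorem \ref{thm:3}]
For the first claim, take $\xi$ with finite support. For the second, fix $v\in\mathbb R$ and put $y_i:=(1+vd_{n_i}/(\beta i))/n_i$. Since $d_{n_i}=o(i)$, \eqref{eq:omega} gives $\bar\rho(y_i)=i-(v+o(1))d_{n_i}$. Also $d_{1/y_i}\sim d_{n_i}$. Hence
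\[
\P(P_i>y_i)=\P(N(y_i)\ge i)=\P\big(\zeta_{1/y_i}(1)\ge v+o(1)\big),
\]
and the first claim applies.
\end{proof}

\subsection{Martingale approximation}

In this subsection we fix $x\in(0,1/4]$, write $n:=1/x$, and fix $t_0\in[n^{-6},n^{-4}]$. For a configuration $\mu=(m_1,\dots,m_b)$ and independent uniform variables $U_i$ on $[0,1]$, set
\[
B_y:=\sum_{i\le b}m_i\ind_{\{U_i\le y\}},\qquad h(y)=h_\mu(y):=\P(B_y>x),\qquad y\in[0,1].
\]
Fix a $C^2$ function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Define
\[
V(\mu)=V(\mu;x):=\int\chi h\,\d\rho,\qquad D=D(\mu;x):=\int\chi(y)h'(y)\omega(y)\,\d y .
\]
To motivate $V$, regard the active blocks as a new sample. An allele of frequency $y$ in that sample's population collects each block with probability $y$.

Let $A_t$ be the number of alleles with frequency above $x$ that freeze during $(t_0,t]$, and put
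\[
M_t(x):=A_t-\theta\int_{t_0}^t\#\{i:m_i(r)>x\}\,\d r,\qquad J(x):=\int_{t_0}^\infty D(\mu_{t-};x)\,\d S_t .
\]

\begin{proposition}\label{prop:approx}
With $\kappa:=\max(\beta^2/2,\,3-2\alpha)$,
\[
\E\big|N(x)-\bar\rho(x)-M_\infty(x)+J(x)\big|\le Cn^{\kappa+\epsilon}.
\]
\end{proposition}

The index of $d_n$ is $\sigma_*:=\max(\beta/2,1-\alpha+1/\alpha)$. Since $\alpha+1/\alpha>2$,
\begin{equation}\label{eq:exponents}
\kappa<\sigma_*<\beta .
\end{equation}
So the error in Proposition \ref{prop:approx} is $o(d_n)$.

The proof rests on three lemmas, which hold uniformly over all configurations with $b\ge1$ blocks and total mass at most one. Put
\[
k:=b\wedge n,\qquad\beta':=\beta\vee\tfrac12,\qquad e(b):=b^\epsilon k^{\beta'}(b/k)^{(\alpha-1)/2},\qquad Q:=n^{\beta^2+\epsilon},
\]
and $e(0):=0$. Call block $i$ \emph{pivotal} if the sum $B_y$ without its $i$-th term lies in $(x-m_i,x]$, and let $\pi_i(y)$ be the probability of this event. The function $h$ is a nondecreasing polynomial with $h(0)=0$. By Russo's formula,
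\[
h'=\sum_i\pi_i,\qquad h'(0)=\#\{i:m_i>x\}.
\]
The union bound and Markov's inequality give $h(y)\le1\wedge ky$. Integrating by parts and using \eqref{eq:omega}, we get
\begin{equation}\label{eq:T1}
\int_0^1h\,\d\rho\le Ca_k,\qquad T_1:=\int_0^1h'\omega\le Ca_k,\qquad\int_0^1y^{-\sigma}h'(y)\,\d y\le Ck^\sigma
\end{equation}
for each fixed $\sigma\in[0,1)$. In particular $V$ and $D$ are at most $Ca_k$, and $a_k\le Ce(b)$.

\begin{lemma}\label{lem:analytic}
For $p\le1/4$, let
\[
\mathcal E(p):=\int_0^{1/2}\Big(|R_h(y,-py)|+y\,|R_h(y,p)-R_h(y,p-py)|\Big)\rho(\d y).
\]
Then $\mathcal E(p)\le CpT_1$ and $\int_{(0,1/4]}\mathcal E(p)\,\nu(\d p)\le Ce(b)$.
\end{lemma}

\begin{proof}
The two absolute values are bounded by the integrals of $|h'(u)-h'(y)|$ over $u\in[y-py,y]$ and over $u\in[y+p-py,y+p]$, respectively.

First bound the integrand by $h'(u)+h'(y)$. The terms $h'(y)$ contribute at most $2pT_1$. For fixed $u$, the variable $y$ ranges over $[u,u/(1-p)]$ in the first integral and over $[u-p,(u-p)/(1-p)]$ in the second. By \eqref{eq:mono}, the $\rho$-measure of the first interval and the integral of $\omega$ over the second are at most $Cp\omega(u)$. Thus $\mathcal E(p)\le CpT_1$.

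Next bound the integrand by the integral of $|h''|$ over $[y-py,y]$ and over $[y,y+p]$, respectively. By Fubini's theorem and \eqref{eq:mono},
\[
\mathcal E(p)\le p\int_0^{3/4}|h''(u)|\bigg(\int_u^{u/(1-p)}\omega(y)\,\d y+\int_{(u-p)_+}^uy\omega(y)\,\d y\bigg)\d u\le Cp^2T_2,
\]
where $T_2:=\int_0^{3/4}u|h''(u)|\omega(u)\,\d u$.

To estimate $T_2$, let $X_i:=\#\{l\ne i:U_l\le y\}$. Differentiating $\pi_i$ gives
\[
y(1-y)h''(y)=\sum_i\E\big[\ind_{\{i\text{ is pivotal}\}}\,(X_i-(b-1)y)\big].
\]
By Bernstein's inequality, $|X_i-(b-1)y|\le C(1+\sqrt{by})\log(2b)$ outside an event of probability at most $b^{-2}$. Hence
\[
y|h''(y)|\le C(1+\sqrt{by})\log(2b)\,h'(y)+C,\qquad y\le3/4 .
\]
Put $v:=(b/k)^{1/2}\ge1$. Since $\omega(y)\le Cy^{-\beta'-\epsilon}$ on $(0,1]$, \eqref{eq:T1} gives $T_1\le Cb^\epsilon k^{\beta'}$ and $T_2\le Cb^\epsilon k^{\beta'}v$. By \eqref{eq:psi},
\[
\int_{(0,1/4]}\mathcal E\,\d\nu\le Cb^\epsilon k^{\beta'}\int(p\wedge p^2v)\,\nu(\d p)\le Cb^\epsilon k^{\beta'}\psi(v)/v\le Ce(b).\qedhere
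\]
\end{proof}

For a set $I$ of blocks, let $\mu^I$ be the configuration obtained by merging them, and $\mu\setminus I$ the one obtained by deleting them. Under $\E_p$, each block belongs to $I$ independently with probability $p$.

\begin{lemma}\label{lem:drift}
In state $\mu$, the drift $\mathfrak d(\mu)$ of the process $A_t+V(\mu_t)$ satisfies $|\mathfrak d(\mu)|\le Ce(b)$.
\end{lemma}

\begin{proof}
Deleting block $i$ lowers $h(y)$ by $y\pi_i(y)$. After a merger, the blocks in $I$ share one uniform variable. Conditioning on this variable gives
\[
\E_p\,h_{\mu^I}(y)=y\,h(y+p-py)+(1-y)\,h(y-py).
\]
The process $A$ jumps at rate $\theta h'(0)$. Therefore $\mathfrak d(\mu)=\theta h'(0)+\int\chi\,\mathcal Lh\,\d\rho$, where
\[
\mathcal Lh(y):=-\theta yh'(y)+\int\big(yR_h(y,p-py)+(1-y)R_h(y,-py)\big)\,\nu(\d p).
\]
By \eqref{eq:green} with $g=\chi h$,
\[
\mathfrak d(\mu)=\int_0^{1/2}\big(\chi\,\mathcal Lh-\mathcal A(\chi h)\big)\,\d\rho .
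\]
The terms containing $\theta$ leave $\theta y\chi'(y)h(y)$, whose integral is bounded. For $p>1/4$, each integrand is at most $C(y+yh'(y)+h(y))$ in absolute value. By \eqref{eq:T1}, these $p$ contribute at most $Ca_k$. For $p\le1/4$, use the identity
\[
R_{\chi h}(y,p)=\chi(y)R_h(y,p)+h(y)R_\chi(y,p)+\big(\chi(y+p)-\chi(y)\big)\big(h(y+p)-h(y)\big).
\]
The first term, together with the terms from $\mathcal Lh$, contributes at most $\mathcal E(p)$. By \eqref{eq:window}, the other two contribute at most
\[
Cp^2+Cp\int_0^{1/2}\big(h(y+p)-h(y)\big)\omega(y)\,\d y\le Cp^2(1+T_1).
\]
Integrate against $\nu$ and apply Lemma \ref{lem:analytic}.
\end{proof}

\begin{lemma}\label{lem:jumps}
We have $\sum_i(V(\mu)-V(\mu\setminus\{i\}))^2\le CQ$. Moreover, one can write
\[
\Delta:=V(\mu^I)-V(\mu)=-pD+\Delta_1+\Delta_2,
\]
where $\Delta_1$ and $\Delta_2$ are functions of $(\mu,p,I)$ such that
\[
\int\E_p\Delta_1^2\,\nu(\d p)\le CQ\,\frac{\psi(b)}b,\qquad\int\E_p|\Delta_2|\,\nu(\d p)\le Ce(b).
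\]
\end{lemma}

\begin{proof}
Let $g:[0,1/2]\to[0,1]$ be measurable. Split the integral $\int g\omega$ at $\delta:=n^{-\beta}/2$. Using $\int\omega=1$, \eqref{eq:omega} and \eqref{eq:mono}, we obtain
\begin{equation}\label{eq:square}
\Big(\int g\omega\Big)^2\le2\Omega(\delta)\int g\omega+2\int_\delta^{1/2}g\omega\le CQ\Big(\frac1{a_n}\int g\omega+\int g\Big).
\end{equation}
We apply this three times.

First, $V(\mu)-V(\mu\setminus\{i\})=\int\chi\pi_i\omega$. Sum \eqref{eq:square} over $i$. Since $T_1\le Ca_n$ and $\int h'\le1$, this proves the first claim.

Second, let $p\le1/4$. We have $V(\mu^I)-V(\mu\setminus I)=\int\chi\pi_I\omega$, where $\pi_I(y)$ is the probability that the merged block is pivotal in $\mu^I$ (and $\pi_\emptyset=0$). Here
\[
\E_p\pi_I(y)=\int_{y-py}^{y+p-py}h'(u)\,\d u .
\]
For fixed $u$, the relevant $y$ form a subinterval of $[(u-p)_+,u/(1-p)]$ of length at most $2p$. So \eqref{eq:window} and \eqref{eq:square} give
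\begin{equation}\label{eq:add}
\E_p\big(V(\mu^I)-V(\mu\setminus I)\big)^2\le CpQ .
\end{equation}

Third, again for $p\le1/4$, switching the membership of $i$ in $I$ changes $V(\mu\setminus I)$ by $\int\chi\pi_i^I\omega$. Here $\pi_i^I(y)$ is the probability that $i$ is pivotal in $\mu\setminus(I\setminus\{i\})$, so that $\sum_i\E_p\pi_i^I(y)=h'(y-py)$. The Efron--Stein inequality, \eqref{eq:square} and \eqref{eq:mono} give
\begin{equation}\label{eq:remove}
\E_p\big(V(\mu\setminus I)-\E_pV(\mu\setminus I)\big)^2\le p\sum_i\E_p\Big(\int\chi\pi_i^I\omega\Big)^2\le CpQ .
\end{equation}
The mean is given by
\begin{equation}\label{eq:mean}
\E_pV(\mu\setminus I)-V(\mu)=\int\chi(y)\big(h(y-py)-h(y)\big)\rho(\d y)=-pD+\int\chi(y)R_h(y,-py)\,\rho(\d y).
\end{equation}

Put $p_b:=1/(4b)$. We define the decomposition separately on three ranges of $p$.

For $p>1/4$, take $\Delta_1=0$. Then $|\Delta_2|\le Ca_k$.

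For $p_b<p\le1/4$, let $\Delta_2$ be the last integral in \eqref{eq:mean}. Then $|\Delta_2|\le\mathcal E(p)$, and $\E_p\Delta_1^2\le CpQ$ by \eqref{eq:add} and \eqref{eq:remove}.

For $p\le p_b$, take $\Delta_2=0$. Since $2\beta\le1+\beta^2$, we have $D^2\le T_1^2\le CbQ$. Using \eqref{eq:add}--\eqref{eq:mean} and $\mathcal E(p_b)\le Cp_bT_1$, we get $\E_{p_b}\Delta^2\le CQ/b$. Now $\Delta=0$ unless $|I|\ge2$. A set with $|I|\ge2$ has probability at most $2(p/p_b)^2$ times its probability under the parameter $p_b$. Hence $\E_p\Delta^2\le Cp^2bQ$, and so $\E_p\Delta_1^2\le Cp^2bQ$.

In all cases $\E_p\Delta_1^2\le CQ(p\wedge p^2b)$. The two bounds now follow from \eqref{eq:psi} and Lemma \ref{lem:analytic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The process $A_t+V(\mu_t)$ starts from $V(\mu_{t_0})$ and ends at $A_\infty$. Its increment is the integral of its drift plus the compensated sum of its jumps. Splitting the jumps as in Lemma \ref{lem:jumps}, we obtain
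\[
A_\infty-V(\mu_{t_0})=M_\infty(x)-J(x)+R_1+R_2 .
\]
Here $R_1$ is the compensated sum of the terms $\Delta_1$ and of the jumps of $V$ at freezing times. The term $R_2$ is the compensated sum of the terms $\Delta_2$ plus $\int_{t_0}^\infty\mathfrak d(\mu_t)\d t$.

By Lemma \ref{lem:jumps}, the bound $\psi(b)/b\ge\psi(1)$, and Lemma \ref{lem:blocks} with $\varphi(i)=1/i$,
\[
\E R_1^2\le CQ\big(1+\E\log(1+b_{t_0})\big)\le CQ\log n .
\]
Next, $e(b)/\psi(b)$ is at most $C$ times the nonincreasing function $b^{\epsilon-(\alpha+1)/2}(b\wedge n)^{\beta'-(\alpha-1)/2}$. So Lemmas \ref{lem:drift}, \ref{lem:jumps} and \ref{lem:blocks}(i) give
\[
\E|R_2|\le C\,\E\int_{t_0}^\infty e(b_t)\,\d t\le Cn^{(\beta'+1-\alpha)_++\epsilon}=Cn^{(3-2\alpha)_++\epsilon}.
\]

It remains to treat the time before $t_0$. The mass frozen by then has mean at most $\theta t_0$, so $\E|N(x)-A_\infty|\le n\theta t_0\le C$. Further, $\E\sum_im_i(t_0)^2$ is at most the probability that individuals $1$ and $2$ have merged by time $t_0$, which is at most $Ct_0$. For $\mu=\mu_{t_0}$ we therefore have $\E(B_y-y)^2\le Cyt_0$. By Chebyshev's inequality,
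\[
\E\big|h(y)-\ind_{\{y>x\}}\big|\le Cyt_0n^4\le Cy\qquad\text{if }|y-x|>x^2 .
\]
Since $\int y\rho(\d y)=1$ and $\rho([x-x^2,x+x^2])\le Cx\omega(x)\le C$, it follows that $\E|V(\mu_{t_0})-\bar\rho(x)|\le C$. This completes the proof.
\end{proof}

\subsection{Convergence of the two martingales}

We first bound integrals such as $J$, and then identify the limit of the integrand.

\begin{lemma}\label{lem:J}
Let $H$ be predictable with $|H_t|\le F(b_{t-}\wedge n)$. The following hold uniformly in $H$ and $t_0>0$. We have $\E|\int_{t_0}^\infty H\,\d S|\le Cd_n$. If $\alpha>\sqrt2$, this expectation is $o(d_n)$. If $\alpha\le\sqrt2$, then
\[
\lim_{s\to\infty}\limsup_{n\to\infty}\frac1{d_n}\,\E\Big|\int_{st_n}^\infty H\,\d S\Big|=0 .
\]
\end{lemma}

\begin{proof}
Estimate the jumps with $p|H|\le d_n$ in $L^2$ and the others in $L^1$. By \eqref{eq:psi},
\[
\frac1{d_n}\E\Big|\int_t^\infty H\,\d S\Big|\le C\big(\Theta_t^{1/2}+\Theta_t\big),\qquad\Theta_t:=\E\int_t^\infty\psi\big(F(b_r\wedge n)/d_n\big)\,\d r .
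\]
Suppose $\alpha>\sqrt2$. We use $d_n\ge a_n^{1/2}$, and $\psi(q)\le Cq^{\alpha+\epsilon}$ for all $q\ge0$. Lemma \ref{lem:blocks}(i) gives
\[
\Theta_t\le Cn^{-\alpha\beta/2+\epsilon}\sum_{b\ge1}b^{-\alpha+\epsilon}(b\wedge n)^{\alpha\beta+\epsilon}\le Cn^{\max(-\alpha\beta/2,\ 1-\alpha^2/2)+\epsilon}\to0 .
\]
Suppose $\alpha\le\sqrt2$. We use $d_n\ge a_nc_n$. Potter's bounds and \eqref{eq:psi} give $\psi(\lambda q)\le C\lambda^{\alpha-\epsilon}\psi(q)$ for $\lambda\le1\le q$. Taking $q=1/c_n$, we get
\[
\frac{\psi(F(b\wedge n)/d_n)}{\psi(b)}\le\frac Cn\Big(\frac{b\wedge n}n\Big)^{\alpha\beta-\epsilon}\frac{\psi(n)}{\psi(b)}\le\frac Cn\,f(b/n),
\]
where $f(v):=v^{-\alpha(\alpha-1)-\epsilon}$ for $v\le1$ and $f(v):=v^{-\alpha+\epsilon}$ for $v>1$. The function $f$ is decreasing, and it is integrable because $\alpha(\alpha-1)<1$. Lemma \ref{lem:blocks}(i), applied at time $t$, gives
\[
\Theta_t\le C\,\E\int_0^{b_t/n}f(v)\,\d v\le C .
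\]
By Lemma \ref{lem:blocks}(ii), $\limsup_n\P(b_{st_n}>vn)\le Cv^{1-\alpha}/s$ for every $v>0$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:D}
For $s,x>0$, we have $D(\mu_{st_n};x/n)/a_n\to\beta\,\Pi_s((x,\infty))$ in probability.
\end{lemma}

\begin{proof}
The definition of $V$ makes sense at every positive level. For $z>0$, put $\phi_i:=1-e^{-znm_i(st_n)}$ and $\Phi:=\sum_i\phi_i$. Then
\[
z\int_0^\infty e^{-zx}V(\mu_{st_n};x/n)\,\d x=\int\chi(y)\Big(1-\prod_i(1-y\phi_i)\Big)\rho(\d y).
\]
For every $\delta\in(0,1/2]$, the right-hand side lies between $F(\Phi)-\bar\rho(1/4)$ and $F((1+\delta)\Phi)+\bar\rho(\delta)$. By Lemma \ref{lem:hydro}, after division by $a_n$ it converges in probability to
\[
u_s(z)^\beta=z\int_0^\infty e^{-zx}\,\Pi_s((x,\infty))\,\d x .
\]
Pass to subsequences along which this holds almost surely for all rational $z$, and apply the continuity theorem for Laplace transforms. As $V$ is monotone in the level and $\Pi_s$ has no atoms, we obtain $V(\mu_{st_n};x/n)/a_n\to\Pi_s((x,\infty))$ in probability.

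Finally, $V=\int_0^1h'(u)\big(\int_u^\infty\chi\,\d\rho\big)\d u$ and $\int_0^1h'\le1$. So \eqref{eq:omega} gives $|D-\beta V|\le\delta V+C_\delta$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(i) Take $t_0=x^5$. The variables $M_\infty(x)$ and $J(x)$ are centered, so Proposition \ref{prop:approx} gives $\E N(x)\le Ca_{1/x}$. Hence $\E M_\infty(x)^2=\E A_\infty\le Ca_{1/x}$. The claim follows from Proposition \ref{prop:approx}, Lemma \ref{lem:J} and \eqref{eq:exponents}.

(ii) Take $t_0=n^{-5}$. For large $n$, Proposition \ref{prop:approx} applies at all levels $x/n$ with $x$ in the support of $\xi$. Put
\[
M^\xi_t:=\int M_t(x/n)\,\xi(\d x),\qquad H_t:=\int D(\mu_{t-};x/n)\,\xi(\d x).
\]
Then $|H_t|\le CF(b_{t-}\wedge n)$. The integrals against $S$ are finite sums, so Fubini's theorem applies to them, and
\[
\int\zeta_n\,\d\xi-\frac1{d_n}\Big(M^\xi_\infty-\int_{t_0}^\infty H\,\d S\Big)\to0\quad\text{in }L^1 .
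\]
Suppose first that $\alpha\le\sqrt2$. Fix $s>0$ and consider the martingale
\[
X^n_t:=\frac1{d_n}\Big(M^\xi_t-\int_{t_0}^{t\wedge st_n}H\,\d S\Big),\qquad t\ge t_0 .
\]
When a block of frequency $m$ freezes, $M^\xi$ jumps by $g(nm)$, and $S$ does not jump. By It\^o's formula, $\exp(\ii X^n_t-\Psi^n_t)$ is a local martingale, where
\[
\Psi^n_t:=\theta\int_{t_0}^t\sum_i\Big(e^{\ii g(nm_i(r))/d_n}-1-\frac{\ii g(nm_i(r))}{d_n}\Big)\d r+\int_{t_0}^{t\wedge st_n}\psi(\ii H_r/d_n)\,\d r .
\]
We compute the limits of the two terms at $t=\infty$.

Let $\widetilde A(x):=\theta\int_{t_0}^\infty\#\{i:m_i(r)>x\}\,\d r$, which equals $A_\infty-M_\infty(x)$ at level $x$. As $g$ is bounded, the first term is
\[
-\frac{1+o(1)}{2d_n^2}\iint\widetilde A\Big(\frac{x\vee x'}n\Big)\,\xi(\d x)\,\xi(\d x').
\]
By the estimates in (i), $\E|\widetilde A(x/n)-\bar\rho(x/n)|\le Cd_n=o(a_n)$ uniformly on the support of $\xi$. By \eqref{eq:omega}, the first term therefore converges in probability to $-w^2\Pi_0(g^2)/2$.

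For the second term, note that $t_n\psi(q/c_n)\to q^\alpha$ for $q\ge0$. Thus $S_{t_n}/c_n\Rightarrow L_1$, and so $t_n\psi(\ii v/c_n)\to(\ii v)^\alpha$ locally uniformly in $v\in\mathbb R$. The variables $H_{rt_n}/a_n$ are uniformly bounded, and by Lemma \ref{lem:D} they converge in probability to $\beta\Pi_r(g)$ for each $r>0$. Also $a_nc_n/d_n\to1-w$. Altogether, in probability,
\[
\Psi^n_\infty\to\Psi:=-\frac{w^2}2\Pi_0(g^2)+\int_0^s\big(\ii(1-w)\beta\,\Pi_r(g)\big)^\alpha\,\d r .
\]
The real part of $\Psi^n_t$ is continuous and nonincreasing in $t$. Stop the local martingale when this real part reaches $\mathrm{Re}\,\Psi-1$. The stopped process is a bounded martingale, and the probability of stopping tends to zero. It follows that $\E e^{\ii X^n_\infty}\to e^\Psi$. Applying this to all multiples of $\xi$, we obtain
\[
X^n_\infty\Rightarrow wZ^{(2)}(g)-(1-w)\beta\int_0^s\Pi_r(g)\,\d L_r .
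\]
By Lemma \ref{lem:J} and Billingsley (1999, Theorem 3.2), we may now let $s\to\infty$.

If $\alpha>\sqrt2$, the integral against $S$ is negligible by Lemma \ref{lem:J}, and the same argument applies to $M^\xi/d_n$ alone.
\end{proof}

\subsection{Joint convergence}

We now pass from the frequencies to the sample, following the scheme of Wang (2026).

\begin{proof}[Proof of Theorem \ref{thm:2}]
Given $\calP$, the sample is an infinite urn scheme with frequencies $(P_i)$. Write $W_n:=(W_{n,j})_{j\le r}$ and $Y_n:=(Y_{n,j})_{j\le r}$.

We begin with $W_n$. By Theorem \ref{thm:3}(i) and \eqref{eq:exponents}, $\E|N(x)/\bar\rho(x)-1|\le Cx^c$ for some $c>0$. Apply the Borel--Cantelli lemma along $x=\lambda^{-i}$, use monotonicity, and let $\lambda\downarrow1$. This gives, almost surely,
\begin{equation}\label{eq:LLN}
N(1/n)\sim\bar\rho(1/n)\sim a_n/\Gamma(1-\beta).
\end{equation}
We use the theorem of Chebunin and Kovalevskii (2016); for $j=0$ see also Durieu and Wang (2016). It concerns fixed frequencies such that $N(1/n)$ is regularly varying with index $\beta\in(0,1)$. It states that the processes
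\[
N(1/n)^{-1/2}\big(C_{\lfloor nt\rfloor,j}-\E C_{\lfloor nt\rfloor,j}\big),\qquad 0\le j\le r,
\]
converge jointly in $D[0,1]^{r+1}$ to the continuous processes $\Gamma(1-\beta)^{1/2}Z^{(1)}_j$. (They count urns with at least $j$ balls, and our form follows by taking differences.) By \eqref{eq:LLN}, for every bounded continuous $G_1$,
\begin{equation}\label{eq:quenched}
\E(G_1(W_n)\mid\calP)\to\E G_1(Z^{(1)})\quad\text{almost surely.}
\end{equation}

We turn to $Y_n$. The total variation distance between the binomial law with parameters $(l,p)$ and the Poisson law with mean $lp$ is at most $p$ (Barbour and Hall, 1984). Since $\sum_iP_i=1$, it follows that $\E(C_{\lfloor nt\rfloor,j}\mid\calP)$ differs from $\sum_if_j(ntP_i)$ by at most $2$. So, uniformly in $t$,
\begin{equation}\label{eq:Yint}
Y_{n,j}(t)=\int_0^\infty\zeta_n(x)\,tf_j'(tx)\,\d x+O(1/d_n).
\end{equation}
Choose $0<\sigma_1<\sigma_*<\sigma_2<1$. Then
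\[
\E|\zeta_n(x)|\le C(x^{-\sigma_1}\vee x^{-\sigma_2}),\qquad x>0 .
\]
For $x\le n/4$ this follows from Theorem \ref{thm:3}(i) and Potter's bounds. For $x>n/4$ it follows from $N(y)\le1/y$ and $\bar\rho(y)\le1/y$. Moreover, $\sup_{t\le1}|tf_j'(tx)|\le C(1\wedge x^{-1})$. Hence the part of the integral in \eqref{eq:Yint} outside $[1/R,R]$ has expected supremum norm at most $C(R^{\sigma_2-1}+R^{-\sigma_1})$, uniformly in $n$.

The part over $[1/R,R]$ vanishes at $t=0$, and its Lipschitz constant in $t$ is bounded in $L^1$. It is therefore tight in $C[0,1]$. By Theorem \ref{thm:3}(ii) and linearity, its finite-dimensional distributions converge, jointly in $j$, to those of $Z(g^R_{j,t})$, where
\[
g^R_{j,t}(v):=\int_{[1/R,R]\cap(0,v)}tf_j'(tx)\,\d x .
\]
We have $|g^R_{j,t}(v)|\le C(1\wedge v)$, and $g^R_{j,t}(v)\to f_j(tv)$ as $R\to\infty$. By dominated convergence, $Z(g^R_{j,t})\to Z(f_j(t\,\cdot))$ in probability. Thus the integrals in \eqref{eq:Yint} are tight in $C[0,1]$, and $Y_n\Rightarrow Y:=(Z(f_j(t\,\cdot)))_{t,j}$, which has a continuous version.

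Finally, $Y_n$ is $\calP$-measurable. For bounded continuous $G_1$ and $G_2$, \eqref{eq:quenched} gives
\[
\E\big(G_1(W_n)G_2(Y_n)\big)=\E\big(\E(G_1(W_n)\mid\calP)\,G_2(Y_n)\big)\to\E G_1(Z^{(1)})\,\E G_2(Y).
\]
This is the joint convergence, with independent limits. The last assertion of the theorem follows because its left-hand side equals $(a_n^{1/2}/d_n)W_{n,j}(t)+Y_{n,j}(t)$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Albuquerque, R.~R., Mac\^edo, A.~M.~S. and Ospina, R. (2026). Allelic partitions of $\Lambda$-coalescents given the number of alleles: sufficiency and Gibbs rigidity. arXiv:2611.30994.
\item Barbour, A.~D. and Hall, P. (1984). On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95.
\item Berestycki, J., Berestycki, N. and Limic, V. (2010). The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38.
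\item Berestycki, J., Berestycki, N. and Limic, V. (2014). Asymptotic sampling formulae for $\Lambda$-coalescents. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50. arXiv:1201.6512.
\item Berestycki, J., Berestycki, N. and Schweinsberg, J. (2007). Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.} 35.
\item Bertoin, J. and Le Gall, J.-F. (2003). Stochastic flows associated to coalescent processes. \emph{Probab. Theory Related Fields} 126.
\item Bertoin, J. and Le Gall, J.-F. (2006). Stochastic flows associated to coalescent processes III: Limit theorems. \emph{Illinois J. Math.} 50.
\item Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.
\item Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.
\item Birkner, M., Dahmer, I., Diehl, C.~S. and Kersting, G. (2024). The joint fluctuations of the lengths of the Beta$(2-\alpha,\alpha)$-coalescents. \emph{Ann. Appl. Probab.} 34. arXiv:2009.13642.
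\item Chebunin, M. and Kovalevskii, A. (2016). Functional central limit theorems for certain statistics in an infinite urn scheme. \emph{Statist. Probab. Lett.} 119. arXiv:1606.08044.
\item Dahmer, I., Kersting, G. and Wakolbinger, A. (2014). The total external branch length of Beta-coalescents. \emph{Combin. Probab. Comput.} 23.
\item Delmas, J.-F., Dhersin, J.-S. and Siri-J\'egousse, A. (2008). Asymptotic results on the length of coalescent trees. \emph{Ann. Appl. Probab.} 18.
\item Dong, R., Gnedin, A. and Pitman, J. (2007). Exchangeable partitions derived from Markovian coalescents. \emph{Ann. Appl. Probab.} 17.
\item Durieu, O. and Wang, Y. (2016). From infinite urn schemes to decompositions of self-similar Gaussian processes. \emph{Electron. J. Probab.} 21.
\item Garza, J. and Wang, Y. (2026). Second-order fluctuations for a phase transition in random partitions. arXiv:2607.01946.
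\item Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} 4.
\item Gnedin, A., Iksanov, A. and Marynych, A. (2010). Limit theorems for the number of occupied boxes in the Bernoulli sieve. \emph{Theory Stoch. Process.} 16.
\item Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} 17.
\item Kersting, G. (2012). The asymptotic distribution of the length of Beta-coalescent trees. \emph{Ann. Appl. Probab.} 22.
\item Kersting, G., Schweinsberg, J. and Wakolbinger, A. (2014). The evolving beta coalescent. \emph{Electron. J. Probab.} 19.
\item Kersting, G. and Wakolbinger, A. (2020). Probabilistic aspects of $\Lambda$-coalescents in equilibrium and in evolution. arXiv:2002.05250.
\item Kuznetsov, A., Kyprianou, A.~E. and Rivero, V. (2012). The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}. Springer.
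\item Limic, V. and Talarczyk, A. (2015). Second-order asymptotics for the block counting process in a class of regularly varying $\Lambda$-coalescents. \emph{Ann. Probab.} 43.
\item M\"ohle, M. (2006). On sampling distributions for coalescent processes with simultaneous multiple collisions. \emph{Bernoulli} 12.
\item Pitman, J. (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} 27.
\item Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36.
\item Wang, Y. (2026). On central limit theorems for the Ewens--Pitman model. arXiv:2603.16431.
\end{list}

\end{document}
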